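# Optimal Bayesian inference for diffusivity and viscosity fields from a single trajectory under dependent errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider recovering a spatially varying diffusivity in a reaction–diffusion equation, or a spatially varying viscosity in the 2D Navier–Stokes equations, together with the initial condition. The data are point values of one trajectory, corrupted by dependent Gaussian errors. In the stationary (Darcy) problem the linearisation is not elliptic, and the Fisher information of smooth functionals can vanish. We show that time evolution generically removes this obstruction. For every coefficient, and every initial condition outside a closed Gaussian-null set, the $L^2$ distance between trajectories is equivalent to the $H^{-1}$ distance between parameters. For reaction–diffusion this happens exactly when the trajectory immerses the domain. We deduce that the minimax $L^2$ rate over $H^\alpha$ balls is $N^{-\alpha/(2\alpha+2+d)}$ and that Gaussian priors attain it. The posterior is asymptotically Gaussian in total variation and satisfies an efficient functional Bernstein–von Mises theorem.

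## 1. Introduction

**Bayesian Inference for Coefficients of Dynamical Systems.** Suppose that a state $u(t,x)$ evolves under a parabolic equation with an unknown diffusion coefficient $D(x)$, and that we see noisy point values of one solution. Following Stuart [St], one places a Gaussian process prior on a transform of $D$ and reports the posterior. Frequentist theory [N23] asks whether this procedure is consistent, whether its rate is optimal, and whether its credible sets are confidence sets.

Results on the last two questions are available when the unknown is a potential or an initial condition [N20, N24, KN], or when the diffusivity is a single number [MMV]. An unknown function in the leading term is harder. The stationary model, Darcy's problem $\nabla\cdot(D\nabla u)=g$, is irregular. Nickl and Paternain [NP] showed that the Fisher information for $\int\psi D$ can vanish for smooth $\psi$, which rules out a Bernstein–von Mises theorem. Liu, Chang and Hu [LCH] showed that the minimax rate for such functionals can be polynomially slower than $N^{-1/2}$.

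Jambhale [J] observed that in a time evolution equation information about $D$ accumulates. He used this to prove Hölder stability, and posterior consistency under dependent errors. This leaves open how much is gained by observing a trajectory. We show that generically the whole obstruction disappears.

**Two Inverse Problems.** Let $\Omega=\mathbb T^d$ and $Q=[0,1]\times\Omega$. The first model is the heterogeneous reaction–diffusion equation, in any dimension and with known $f\in C_c^\infty(\mathbb R)$:
$$\partial_tu-\nabla\cdot(D\nabla u)=f(u),\qquad u(0)=\varphi. \tag{1.1}$$
The second is the Navier–Stokes system on $\mathbb T^2$ with a viscosity field $D$:
$$\partial_tu-P\nabla\cdot\big(D(\nabla u+\nabla u^T)\big)+P\nabla\cdot(u\otimes u)=f,\qquad u(0)=\varphi. \tag{1.2}$$
Here $P$ projects onto divergence-free fields of mean zero, and $f=Pf$ is a known smooth time-independent forcing, possibly zero. Only constant viscosity is treated in [J], where the variable case is suggested.

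We write both equations as
$$\partial_tu=L_Du+\mathcal N(u),\qquad L_Dv=P\nabla\cdot(D\,\mathsf Sv).$$
In (1.1), $P$ is the identity and $\mathsf S=\nabla$. In (1.2), $\mathsf Sv=\nabla v+\nabla v^T$. The unknown is $\theta=(\vartheta,\varphi)$, where $D=D_{\min}+e^{\vartheta}$ for a known $D_{\min}>0$, and the forward map is $\mathcal G(\theta)=u_\theta$.

The mechanism is easiest to see in (1.1). A perturbation of $D$ near $x$ with high frequency $\xi$ changes $u(t,\cdot)$ by a factor of size $|\xi\cdot\nabla u(t,x)|/|\xi|^2$. At a fixed time this vanishes on a hyperplane of frequencies, which is the defect of Darcy's problem. As time passes the gradient turns. If it turns through all directions, no frequency is lost.

**The Dependence Structure.** We observe
$$Y_\ell=\mathcal G(\theta)(z_\ell)+\epsilon_\ell,\quad \ell=1,\dots,N,\qquad \epsilon=(\epsilon_\ell)_\ell\sim N(0,\Gamma_N), \tag{1.3}$$
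at points $z_\ell\in Q$, with known covariance $\Gamma_N$. The design is deterministic, and random designs are handled by conditioning. Proposition 1.8 covers sensors with time-correlated errors, both when they move, as in [J], and when they stay in place.

### 1.1 Notation

The state takes values in $V=\mathbb R$ for (1.1) and in $V=\mathbb R^2$ for (1.2). We fix the integer
$$s=\max(3,\lfloor d/2\rfloor+2)\ \text{ for (1.1)},\qquad s=5\ \text{ for (1.2)}.$$
Thus $s>d/2+1$.

According to context, $H^r$ is the Sobolev space on $\Omega$ of scalar functions, of states or of parameters. For (1.2), states are divergence-free with mean zero. The $L^2(\Omega)$ pairing is $\langle\cdot,\cdot\rangle$. Let $(e_k)$ be a real Fourier basis of the parameter space, each element lying in one component, with $(1-\Delta)e_k=\lambda_k^2e_k$. Then $\|h\|_{H^r}^2=\sum_k\lambda_k^{2r}h_k^2$, and $\#\{k:\lambda_k\le x\}\asymp x^d$ for $x\ge1$.

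If the initial condition is known, we fix $\varphi\in H^s$ and put $\theta=\vartheta$. All statistical results and their proofs cover this case, with the second component deleted.

For $r=0,\dots,s$ let
$$X^r=L^2_tH^{r+1}_x\cap H^1_tH^{r-1}_x\subset C([0,1],H^r),$$
and let $X^{-1}=L^2(Q)$. We often use the multiplier inequality
$$\|ab\|_{H^r}\le C\|a\|_{H^m}\|b\|_{H^r},\qquad m>d/2,\quad |r|\le m, \tag{1.4}$$
and the fact that composition with a smooth function preserves bounded sets of $H^m$. Since $D-D'=(\vartheta-\vartheta')\int_0^1e^{\vartheta'+\tau(\vartheta-\vartheta')}d\tau$, it follows that on bounded subsets of $H^m$, $m\ge s$,
$$\|D-D'\|_{H^r}\asymp\|\vartheta-\vartheta'\|_{H^r},\qquad -1\le r\le m. \tag{1.5}$$

The ground truth is $\theta_0=(\vartheta_0,\varphi_0)$, with coefficient $D_0$, solution $u_0$ and data law $\mathbb P_{\theta_0}^N$. The derivative of $\mathcal G$ at $\theta_0$ is $\mathbb I=\mathcal G'_{\theta_0}$. Constants never depend on $N$.

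### 1.2 Main results

For (1.1) put $\mathsf ju=\nabla u$ and $p=d$. For (1.2) put $p=5$ and
$$\mathsf ju=\big(\partial_1u_2+\partial_2u_1,\ -4\partial_1u_1,\ 2\Delta u_2,\ -2\Delta u_1,\ \Delta\operatorname{curl}u\big).$$

**Condition 1.1 (Non-degeneracy).** *For every $x\in\Omega$, the vectors $\mathsf ju_\theta(t,x)$, $t\in[0,1]$, span $\mathbb R^p$. Equivalently,*
$$G(x)=\int_0^1\mathsf ju_\theta(t,x)\,\mathsf ju_\theta(t,x)^T\,dt$$
*is positive definite for every $x$.*

We call such a $\theta\in H^s$ *non-degenerate*. The non-degenerate parameters form an open set, because $G$ is continuous in $(\theta,x)$. For (1.1) the condition says that $x\mapsto u_\theta(\cdot,x)$ is an immersion of $\Omega$ into $L^2(0,1)$. The condition used in [J] is $\operatorname{tr}G>0$, which is the same for $d=1$ and weaker for $d\ge2$.

**Theorem 1.2 (Stability).** *Consider (1.1) or (1.2).*

*(a) For every $\vartheta\in H^s$, the set of $\varphi\in H^s$ for which $(\vartheta,\varphi)$ is degenerate is closed and nowhere dense. It is null for every Gaussian measure with full support in $H^s$.*

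*(b) Let $\theta_0$ be non-degenerate and $M>0$. There is a constant $C$ such that, for all $\|\theta\|_{H^s}\le M$,*
$$C^{-1}\|\theta-\theta_0\|_{H^{-1}}\le\|u_\theta-u_{0}\|_{L^2(Q)}\le C\|\theta-\theta_0\|_{H^{-1}}. \tag{1.6}$$
*The constant is uniform over compact sets of non-degenerate $\theta_0$ in $H^s$.*

*(c) For (1.1), the following are equivalent:*

- *(i) $\theta_0$ is non-degenerate.*
- *(ii) The estimate (1.6) holds for all $\theta=(\vartheta,\varphi_0)$ in an $H^s$-neighbourhood of $\theta_0$.*
- *(iii) For every $\psi\in H^1$ there is $C_\psi$ with $|\langle\psi,h\rangle|\le C_\psi\|\mathbb I(h,0)\|_{L^2(Q)}$ for all $h\in H^s$.*

Statement (iii) says that, with $\varphi_0$ known, every functional $\int\psi\vartheta$ with $\psi\in H^1$ has positive Fisher information. By (1.4), the same then holds for $\int\psi D$. Part (a) applies to Gaussian measures concentrated on smooth functions and to their translates, so non-degenerate parameters are also dense in every $H^\alpha$, $\alpha\ge s$. For (1.1), Proposition A.2 gives one explicit $\varphi$ that works for all $D$ in a prescribed bounded set.

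For the statistical results we fix $\alpha>s+d$. For (1.1) with $d\le3$, this reads $\alpha>d+3$. Put
$$J=N^{1/(2\alpha+2+d)},\qquad \delta=J^{-\alpha-1},\qquad\text{so that }N\delta^2=J^d.$$
The prior $\Pi_N$ is the law of the rescaled Gaussian series [MNP, N23]
$$\theta=J^{-d/2}\sum_k\lambda_k^{-\alpha}g_ke_k,\qquad g_k\overset{\rm iid}{\sim}N(0,1).$$
We write $\Pi_N(\cdot|Y)$ for the posterior, $\bar\theta_N=(\bar\vartheta_N,\bar\varphi_N)$ for its mean, and $\bar D_N=D_{\min}+e^{\bar\vartheta_N}$.

For $q\in\mathbb N$, partition $Q$ into $q^{d+2}$ *cells* $K$, each the product of a time interval of length $q^{-2}$ and a cube of side $q^{-1}$.

**Condition 1.3 (Errors and design).** *There are constants $0<c<C$ and integers $q=q_N$ with $q/J\to\infty$ such that:*

*(a) the eigenvalues of $\Gamma_N$ lie in $[c,C]$;*

*(b) every cell $K$ contains between $cN|K|$ and $CN|K|$ design points.*

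Part (a) follows from the bounds on $\|\Gamma_N\|$ and on the row sums of $\Gamma_N^{-1}$ used in [J].

**Theorem 1.4 (Minimax rate).** *Assume Condition 1.3. Let $-1\le r<\alpha-d/2$ and $\varepsilon_N=N^{-(\alpha-r)/(2\alpha+2+d)}$.*

*(a) For every closed ball $\Theta_0$ of positive radius in $H^\alpha$ there is $c>0$ such that*
$$\liminf_{N\to\infty}\ \inf_{\hat D}\ \sup_{\theta\in\Theta_0}\mathbb P_\theta^N\big(\|\hat D-D\|_{H^r}\ge c\,\varepsilon_N\big)\ge\tfrac12,$$
*where the infimum is over all estimators.*

*(b) Let $\Theta_0$ be a set of non-degenerate parameters that is bounded in $H^\alpha$ and closed in $H^s$. There is $C$ such that, with $\mathbb P^N_{\theta_0}$-probability tending to one uniformly in $\theta_0\in\Theta_0$,*
$$\Pi_N\big(\|D-D_0\|_{H^r}+\|\varphi-\varphi_0\|_{H^r}>C\varepsilon_N\,\big|\,Y\big)\le e^{-J^d}$$
*and $\|\bar D_N-D_0\|_{H^r}+\|\bar\varphi_N-\varphi_0\|_{H^r}\le C\varepsilon_N$.*

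Both parts apply to any sufficiently small ball around a non-degenerate parameter in $H^\alpha$. For (1.1) with the known initial condition of Proposition A.2, they apply to a ball of any prescribed radius. Part (a) does not use non-degeneracy, so no choice of initial condition in $H^s$ gives a faster rate.

Let $\tilde\Pi_N(\cdot|Y)$ be the Gaussian measure obtained from the posterior formula by replacing $\mathcal G(\theta)$ with $\mathcal G(\theta_0)+\mathbb I(\theta-\theta_0)$.

**Theorem 1.5 (Gaussian approximation and credible balls).** *Assume Condition 1.3, and let $\theta_0\in H^\alpha$ be non-degenerate.*

*(a) $\|\Pi_N(\cdot|Y)-\tilde\Pi_N(\cdot|Y)\|_{TV}=O_{\mathbb P}(J^{s+d-\alpha})$.*

*(b) Fix $0<\gamma<1$, and let $\rho_N$ be the smallest radius with $\Pi_N(\|\theta-\bar\theta_N\|_{L^2}\le\rho_N\,|\,Y)\ge1-\gamma$. With probability tending to one,*
$$\rho_N\asymp N^{-\alpha/(2\alpha+2+d)}\qquad\text{and}\qquad\|\theta_0-\bar\theta_N\|_{L^2}\le\rho_N.$$

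To obtain a limit law we need the precision matrices to converge. For $y\in V^N$, let $\mathsf Ay$ be the function equal to $(N|K|)^{-1}\sum_{z_\ell\in K}y_\ell$ on each cell $K$. For a function $v$ on $Q$ write $v(z)=(v(z_\ell))_{\ell\le N}$.

**Condition 1.6 (Limiting precision).** *There is a bounded operator $\Lambda$ on $L^2(Q,V)$ such that $\mathsf A(\Gamma_N^{-1}v(z))\to\Lambda v$ in $L^2(Q,V)$ for every $v\in C(Q,V)$.*

**Theorem 1.7 (Bernstein–von Mises).** *Assume Conditions 1.3 and 1.6, and let $\theta_0\in H^{\alpha+d/2}$ be non-degenerate. Then*
$$\mathcal I=\mathbb I^*\Lambda\mathbb I:H^{-1}\to H^1$$
*is an isomorphism. For $\kappa>1+d/2$ there is a centred Gaussian variable $Z=(Z^\vartheta,Z^\varphi)$ in $H^{-\kappa}$ with covariance $\mathcal I^{-1}$, and the following hold.*

*(a) In $H^{-\kappa}$, the posterior law of $\sqrt N(\theta-\bar\theta_N)$ converges weakly in probability to the law of $Z$, and $\sqrt N(\bar\theta_N-\theta_0)\to Z$ in distribution.*

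*(b) For every $\psi\in H^1$, the same two statements hold for $\sqrt N\langle\psi,\theta-\bar\theta_N\rangle$ and $\sqrt N\langle\psi,\bar\theta_N-\theta_0\rangle$, with limit $N(0,\langle\psi,\mathcal I^{-1}\psi\rangle)$.*

*(c) Parts (a), with $\kappa\le s$, and (b) also hold for $\sqrt N(D-\bar D_N)$ and $\sqrt N(\bar D_N-D_0)$, with $Z$ replaced by $e^{\vartheta_0}Z^\vartheta$.*

In particular, for every non-zero $\psi\in H^1$, central credible intervals for $\int\psi D$ have asymptotically exact coverage. The limit is efficient, and neither $\kappa>1+d/2$ nor $\psi\in H^1$ can be relaxed; see Remark 2.7.

Finally we verify the conditions for sensors. Let $N=nT$ and $z_{ij}=((2i-1)/2T,X_{ij})$ for $i\le T$, $j\le n$. Suppose that the errors are independent across sensors $j$, across coordinates of $V$, and of the design. Suppose that in $i$ they are stationary, with lag-$k$ covariance $\int_{\mathbb T}\cos(2\pi k\omega)\sigma(\omega)\,d\omega$, where $\sigma$ is even, continuous and positive. Write $\bar v(t)=\int_\Omega v(t,x)\,dx$.

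**Proposition 1.8.** *Let $T/J^2\to\infty$. In each of the following cases Conditions 1.3 and 1.6 hold in probability, and Theorems 1.4, 1.5 and 1.7 hold under the joint law of design and errors.*

*(a) (Moving sensors.) The $X_{ij}$ are i.i.d. uniform. Then*
$$\Lambda v=\Big(\int_{\mathbb T}\frac1\sigma\Big)(v-\bar v)+\frac{\bar v}{\sigma(0)}.$$

*(b) (Fixed sensors.) $X_{ij}=X_j$ with the $X_j$ i.i.d. uniform, and $n/(J^d\log N)\to\infty$. Then $\Lambda v=v/\sigma(0)$.*

For example, in (1.2) with AR(1) errors of coefficient $a\in(0,1)$, moving the sensors multiplies the efficient covariance by $(1-a)^2/(1+a^2)$.

### 1.3 Summary of the Contributions

To our knowledge, Theorems 1.4 and 1.7 give the first matching minimax bounds and the first efficient Bernstein–von Mises theorem for a diffusivity or viscosity *field* observed through one trajectory of (1.1) or (1.2). This includes the case of independent errors and known initial condition. For comparison, take (1.1) with $d=2$ and $\alpha=8$. The $L^2$ rate proved in [J] under $\operatorname{tr}G>0$ has exponent below $0.24$, while the minimax exponent under Condition 1.1 is $0.4$.

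Several ideas in the proof of Theorem 1.2 have precedents. That several solutions with spanning gradients make an internal-data problem elliptic is known from hybrid imaging [KS, BU]. Such families have been produced by Runge approximation and Whitney's embedding argument [AC], and for parabolic equations by controllability with several inputs [YY]. Here one uncontrolled trajectory supplies the family, in the spirit of Takens' theorem [Ta]. Identifiability of linear equations from one trajectory is studied in [HZZ], and Gaussian-null exceptional sets of inputs appear in [BHOT]. Lin and Lin [LL] bound the $L^2$ error of a diffusivity by the $H^2$ error of one final state, for a designed boundary input. For the initial condition alone, with known coefficient, $H^{-1}$ estimates of the type (1.6) are in [N24, KN]. Their role in inverting the information operator is explained in [K].

On the statistical side, Gaussian approximations of nonparametric posteriors appear in [SC, Sp]. Conservative coverage is known for balls in linear problems [KVZ], and for functionals in non-linear problems [BP].

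Our results are confined to the torus, to Gaussian errors satisfying Condition 1.3, and to a prior tuned to $\alpha$. For (1.2) we prove that Condition 1.1 is sufficient and generic, but not that it is necessary. We do not address computation.

## 2. Contraction Rates and Gaussian Approximation

This section uses only two properties of $\mathcal G$, which are verified in §3. Condition 1.3 is in force and $N$ is large.

**Condition 2.1 (Forward Regularity).** *The map $\mathcal G:H^s\to X^s$ is $C^2$. For $\theta$ in a bounded subset of $H^s$ and integers $-1\le r\le s$,*
$$\|\mathcal G'_\theta h\|_{X^r}\le C\|h\|_{H^r},\qquad \|\mathcal G''_\theta[h,h']\|_{X^r}\le C\|h\|_{H^r}\|h'\|_{H^s}.$$

**Condition 2.2 (Backwards Stability).** *For $\theta$ in a bounded subset of $H^s$, $\|\theta-\theta_0\|_{H^{-1}}\le C\|\mathcal G(\theta)-\mathcal G(\theta_0)\|_{L^2(Q)}$.*

Differentiating shows that $\|\mathbb Ih\|_{L^2(Q)}\asymp\|h\|_{H^{-1}}$. So the affine map $\theta\mapsto\mathcal G(\theta_0)+\mathbb I(\theta-\theta_0)$ satisfies both conditions too. The constants below depend on $\theta_0$ only through a bound on $\|\theta_0\|_{H^\alpha}$ and the constants in these conditions.

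### 2.1 The empirical norm

Define
$$\langle v,w\rangle_N=N^{-1}v(z)^T\Gamma_N^{-1}w(z),\qquad W(v)=N^{-1/2}v(z)^T\Gamma_N^{-1}\epsilon.$$
Then $W$ is a centred Gaussian process with covariance $\langle\cdot,\cdot\rangle_N$. Write $h=\theta-\theta_0$ and
$$U(h)=\mathcal G(\theta_0+h)-\mathcal G(\theta_0),\qquad R(h)=U(h)-\mathbb Ih.$$
The log-likelihood ratio is
$$\ell_N(h)=\sqrt N\,W(U(h))-\tfrac N2\|U(h)\|_N^2.$$
Let $\tilde\ell_N$ be the same expression with $\mathbb Ih$ in place of $U(h)$. We abbreviate the two posteriors as $\mu\propto e^{\ell_N}\Pi_N$ and $\tilde\mu\propto e^{\tilde\ell_N}\Pi_N$.

Split $h=h_\le+h_>$ according to $\lambda_k\le J$ or $\lambda_k>J$. For $r\ge-1$ put
$$[h]_r^2=\|h_\le\|_{H^{-1}}^2+J^{-2r-2}\|h_>\|_{H^r}^2=\sum_k\lambda_k^{-2}\max(1,\lambda_k/J)^{2r+2}h_k^2.$$
These norms increase with $r$, and
$$\|h\|_{H^r}\le J^{r+1}[h]_r. \tag{2.1}$$

The next lemma is proved in §B.1.

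**Lemma 2.3.** *For $v\in X^s$, let $v^\flat$ equal the average of $v$ on each cell, and put $E(v)=\sum_{r=0}^sq^{-r-1}\|v\|_{X^r}$. Then*
$$\|v-v^\flat\|_{L^2(Q)}+\|v-v^\flat\|_N\le CE(v),\qquad \|v^\flat\|_N\asymp\|v^\flat\|_{L^2(Q)}.$$

**Lemma 2.4.** *For $h,h'$ in a bounded subset of $H^s$,*
$$\|U(h)-U(h')\|_N\le C[h-h']_s, \tag{2.2}$$
$$[h]_s\le C\big(\|U(h)\|_N+J^{-s-1}\|h_>\|_{H^s}\big), \tag{2.3}$$
$$\|R(h)-R(h')\|_N\le C(\|h\|_{H^s}+\|h'\|_{H^s})\,[h-h']_s. \tag{2.4}$$
*With $\mathbb I$ in place of $U$, (2.2) and (2.3) hold on all of $H^s$. Only (2.3) uses Condition 2.2.*

*Proof.* Suppose $\|v\|_{X^r}\le A\|g\|_{H^r}$ for $r=-1,\dots,s$. By (2.1),
$$E(v)\le CA\,(J/q)\,[g]_s, \tag{2.5}$$
so $\|v\|_N\le CA[g]_s$ by Lemma 2.3. By Condition 2.1 and the fundamental theorem of calculus, this applies with $g=h-h'$ in two cases. For $v=U(h)-U(h')$ we may take $A=C$. For $v=R(h)-R(h')$ we may take $A=C(\|h\|_{H^s}+\|h'\|_{H^s})$. This proves (2.2) and (2.4).

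Condition 2.2, Lemma 2.3 and (2.5) give
$$\|h\|_{H^{-1}}\le C\|U(h)\|_N+C(J/q)[h]_s.$$
Insert this into $[h]_s\le\|h\|_{H^{-1}}+J^{-s-1}\|h_>\|_{H^s}$ and use $J/q\to0$ to obtain (2.3). The statements for $\mathbb I$ follow by homogeneity. ∎

### 2.2 Localisation of the posterior

Fix $\beta$ with $s+d/2<\beta<\alpha-d/2$. We use standard facts on Gaussian measures from Chapter 2 of [GN].

**Lemma 2.5.** *Let $0\in\mathcal E\subset\{[h]_\beta\le\rho\}$. Let $F:\mathcal E\to C(Q,V)$ satisfy $F(0)=0$ and $\|F(h)-F(h')\|_N\le A[h-h']_s$. With probability at least $1-2e^{-J^d}$,*
$$\sup_{h\in\mathcal E}|W(F(h))|\le CA\rho J^{d/2}.$$

*Proof.* The process $A\sum_k\lambda_k^{-1}\max(1,\lambda_k/J)^{s+1}h_kg_k$ has increments of standard deviation $A[h-h']_s$. By Cauchy–Schwarz, its expected supremum over $\mathcal E$ is at most
$$A\rho\Big(\sum_k\max(1,\lambda_k/J)^{-2(\beta-s)}\Big)^{1/2}\le CA\rho J^{d/2},$$
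because $2(\beta-s)>d$. By the Sudakov–Fernique inequality, the same bound holds for $\pm W(F(h))$. These variables have variance at most $A^2\rho^2$, so Borell's inequality completes the proof. ∎

**Proposition 2.6.** *Let $\theta_0\in H^\alpha$. There is $C_0$ such that the set $\mathcal A_N=\{\theta:[\theta-\theta_0]_\beta\le C_0\delta\}$ satisfies, with probability tending to one,*
$$\int_{\mathcal A_N^c}(1+\|\theta\|_{H^\beta})\,d\mu(\theta)\le e^{-J^d}.$$
*The same holds for $\tilde\mu$.*

*Proof.* It suffices to treat $\mu$, since $\tilde\mu$ is the special case of an affine forward map.

*Step 1: the denominator.* The prior mean of $[\theta_>]_s^2$ is at most $C\delta^2$. Hence $[\theta_>]_s\le C\delta$ with prior probability at least $1/2$.

Independently, we have $[\theta_\le]_s\le C\delta$ whenever $|g_k|\le(\lambda_k/J)^{\alpha+1}$ for all $\lambda_k\le J$. This event has probability at least
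$$\prod_{\lambda_k\le J}\tfrac13(\lambda_k/J)^{\alpha+1}\ge e^{-CJ^d},$$
since $\sum_{\lambda_k\le J}\log(J/\lambda_k)\le CJ^d$.

The squared Cameron–Martin norm of $\theta_0$ is $J^d\|\theta_0\|_{H^\alpha}^2$. Therefore $\mathcal B=\{[\theta-\theta_0]_s\le C\delta\}$ has prior mass at least $e^{-CJ^d}$.

By (2.1), $\mathcal B$ is bounded in $H^s$, so $\|U(h)\|_N\le C\delta$ on $\mathcal B$. Let $\bar U$ be the prior average of $U(h)$ over $\mathcal B$. Jensen's inequality gives
$$\int e^{\ell_N}d\Pi_N\ge\Pi_N(\mathcal B)\exp\big(\sqrt N\,W(\bar U)-CJ^d\big).$$
The Gaussian variable $\sqrt N\,W(\bar U)$ has variance at most $CJ^d$. So for some constant $A_1$, with probability tending to one,
$$\int e^{\ell_N}d\Pi_N\ge e^{-A_1J^d}. \tag{2.6}$$

*Step 2: regularisation.* Let
$$\Theta_N=\{\|\theta\|_{H^\beta}\le M,\ \|\theta_>\|_{H^\beta}\le MJ^{\beta-\alpha}\}.$$
Under the prior, both $\|\theta\|_{H^\beta}$ and $J^{\alpha-\beta}\|\theta_>\|_{H^\beta}$ have bounded mean and are $J^{-d/2}$-Lipschitz in $(g_k)$. By Borell's inequality we can fix $M\ge\|\theta_0\|_{H^\alpha}$ so large that $\Pi_N(\Theta_N^c)\le e^{-2(A_1+4)J^d}$. Note that $\theta_0\in\Theta_N$.

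We have $\mathbb E\,e^{\ell_N(h)}=1$. By the inequalities of Cauchy–Schwarz and Markov, with probability tending to one,
$$\int_{\Theta_N^c}(1+\|\theta\|_{H^\beta})e^{\ell_N}d\Pi_N\le e^{-(A_1+2)J^d}. \tag{2.7}$$

*Step 3: the numerator on $\Theta_N$.* On $\Theta_N$ we have $J^{-s-1}\|h_>\|_{H^s}\le J^{-\beta-1}\|h_>\|_{H^\beta}\le2M\delta$. Thus (2.3) gives
$$[h]_\beta\le C(\|U(h)\|_N+\delta). \tag{2.8}$$
Also $[h]_\beta\le2M$ there. Apply Lemma 2.5 to $F=U$ with the $O(\log J)$ radii $\rho=2^j\delta$ needed to cover $\Theta_N-\theta_0$. With probability tending to one,
$$|W(U(h))|\le CJ^{d/2}([h]_\beta+\delta)\quad\text{on }\Theta_N.$$
Since $\sqrt NJ^{d/2}=N\delta$, it follows that
$$\ell_N(h)\le CN\delta\big(\|U(h)\|_N+\delta\big)-\tfrac N2\|U(h)\|_N^2\quad\text{on }\Theta_N.$$
By (2.8), this is at most $-(A_1+2)J^d$ on $\Theta_N\setminus\mathcal A_N$ if $C_0$ is large. Combine this with (2.6) and (2.7). ∎

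### 2.3 Proof of Theorem 1.4

For (b), choose $\beta\ge r$. The set $\Theta_0$ is compact in $H^s$, so by Theorem 1.2(b) Proposition 2.6 holds uniformly on it. By (2.1), on $\mathcal A_N$ we have
$$\|\theta-\theta_0\|_{H^r}\le C_0J^{r-\alpha}=C_0\varepsilon_N,$$
and $\|\theta\|_{H^\beta}$ is bounded. The weight in Proposition 2.6 transfers both bounds to $\bar\theta_N$. Now use (1.5).

For (a), let $\theta_*$ be the centre of the ball. Let $\mathcal K$ index the basis functions of the first component with $J/2<\lambda_k\le J$, so that $|\mathcal K|\asymp J^d$. For small $a>0$ the parameters
$$\theta_\omega=\theta_*+aJ^{-\alpha-d/2}\sum_{k\in\mathcal K}\omega_ke_k,\qquad\omega\in\{0,1\}^{\mathcal K},$$
lie in $\Theta_0$. The Varshamov–Gilbert lemma gives $2^{|\mathcal K|/8}$ of them with mutual $H^r$ distances at least $caJ^{r-\alpha}$. By (1.5), the corresponding coefficients $D$ are separated to the same order.

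By (2.2), the Kullback–Leibler divergences satisfy
$$\tfrac N2\|\mathcal G(\theta_\omega)-\mathcal G(\theta_{\omega'})\|_N^2\le Ca^2N\delta^2=Ca^2J^d.$$
For small $a$, Fano's method [Ts, Theorem 2.5] gives the claim. ∎

### 2.4 Proof of Theorem 1.5

*Part (a).* Put $\eta_N=J^{s+d-\alpha}\to0$. We have
$$\ell_N-\tilde\ell_N=\sqrt N\,W(R(h))-N\langle\mathbb Ih,R(h)\rangle_N-\tfrac N2\|R(h)\|_N^2.$$
On $\mathcal A_N$ we have $\|h\|_{H^s}\le C_0J^{s-\alpha}$. Lemma 2.4 then gives $\|\mathbb Ih\|_N\le C\delta$ and $\|R(h)\|_N\le CJ^{s-\alpha}\delta$, so the last two terms are $O(\eta_N)$. By (2.4), Lemma 2.5 applies to $F=R$ with $A=CJ^{s-\alpha}$ and $\rho=C_0\delta$. So the first term is also $O(\eta_N)$, uniformly on $\mathcal A_N$, with probability tending to one.

Together with Proposition 2.6, this shows that $d\mu/d\tilde\mu=1+O(\eta_N)$ uniformly on $\mathcal A_N$, which proves (a).

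Let $\tilde\theta_N$ be the mean of $\tilde\mu$. Then $\bar\theta_N-\tilde\theta_N=\int(\theta-\tilde\theta_N)\,d(\mu-\tilde\mu)$. Hence for every continuous seminorm $|\cdot|$ on $H^\beta$, with probability tending to one,
$$|\bar\theta_N-\tilde\theta_N|\le C\eta_N\int|\theta-\tilde\theta_N|\,d\tilde\mu+Ce^{-J^d}. \tag{2.9}$$

*The Gaussian posterior.* On $H^\alpha$ define
$$\mathcal Q(h,h')=\langle\mathbb Ih,\mathbb Ih'\rangle_N+\delta^2\langle h,h'\rangle_{H^\alpha}.$$
By (2.1)–(2.3), $\mathcal Q(h,h)\asymp[h]_\alpha^2$. For $\psi\in L^2$, let $\psi_N\in H^\alpha$ solve $\mathcal Q(\psi_N,\cdot)=\langle\psi,\cdot\rangle$. Since $\mathcal Q(\psi_N,\psi_N)=\sup_h\langle\psi,h\rangle^2/\mathcal Q(h,h)$, we get
$$\langle\psi,\psi_N\rangle=\mathcal Q(\psi_N,\psi_N)\asymp[\psi_N]_\alpha^2\asymp\sum_kw_k\psi_k^2,\qquad w_k=\lambda_k^2\min(1,J/\lambda_k)^{2\alpha+2}. \tag{2.10}$$
Note that $w_k\le\min(\lambda_k^2,J^2)$.

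The measure $\tilde\mu$ comes from a conjugate linear Gaussian model, and its squared Cameron–Martin norm is $N\mathcal Q$. Completing the square gives
$$\operatorname{Var}_{\tilde\mu}\langle\psi,\theta\rangle=\frac{\mathcal Q(\psi_N,\psi_N)}N,\qquad \langle\psi,\tilde\theta_N-\theta_0\rangle=\frac{W(\mathbb I\psi_N)}{\sqrt N}+\langle\psi,b_N\rangle. \tag{2.11}$$
Here the non-random bias $b_N$ is defined by $\langle\psi,b_N\rangle=-\delta^2\langle\psi_N,\theta_0\rangle_{H^\alpha}$.

For $0\le a\le\alpha+1$ and $g\in H^{\alpha+a}$, (2.1) yields
$$\delta^2|\langle\psi_N,g\rangle_{H^\alpha}|\le\delta^2\|\psi_N\|_{H^{\alpha-a}}\|g\|_{H^{\alpha+a}}\le\delta J^{-a}[\psi_N]_\alpha\|g\|_{H^{\alpha+a}}.$$
Split $\theta_0$ into a trigonometric polynomial, for which we take $a=\alpha+1$, and an arbitrarily small remainder. Using (2.10), we obtain
$$\|b_N\|_{L^2}=o(J^{-\alpha})\ \text{ if }\theta_0\in H^\alpha,\qquad \|b_N\|_{H^{-1}}=o(N^{-1/2})\ \text{ if }\theta_0\in H^{\alpha+d/2}. \tag{2.12}$$

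*Part (b).* Let
$$V_N=\int\|\theta-\tilde\theta_N\|_{L^2}^2\,d\tilde\mu,\qquad V_N'=\mathbb E\|\tilde\theta_N-\theta_0-b_N\|_{L^2}^2.$$
Sum (2.11) over $\psi=e_k$, and write $e_{k,N}$ for the corresponding $\psi_N$. Then $V_N\asymp N^{-1}\sum_kw_k\asymp J^{-2\alpha}$. Moreover,
$$V_N-V_N'=\frac{\delta^2}N\sum_k\|e_{k,N}\|_{H^\alpha}^2\ge\frac{\delta^2}N\sum_k\lambda_k^{2\alpha}\langle e_k,e_{k,N}\rangle^2\ge c\,\frac{\delta^2}N\sum_k\lambda_k^{2\alpha}w_k^2\ge cJ^{-2\alpha}.$$

Both Gaussian vectors have covariance operators of norm at most $CJ^2/N=CJ^{-2\alpha-d}$ on $L^2$. So their squared norms have variance $O(J^{-4\alpha-d})$. By (2.9), $\|\bar\theta_N-\tilde\theta_N\|_{L^2}=o_{\mathbb P}(J^{-\alpha})$. With part (a) and (2.12), this gives
$$\rho_N^2=V_N+o_{\mathbb P}(J^{-2\alpha}),\qquad\|\bar\theta_N-\theta_0\|_{L^2}^2=V_N'+o_{\mathbb P}(J^{-2\alpha}).$$
Both claims follow. ∎

### 2.5 Proof of Theorem 1.7

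For $w\in X^s$ and continuous $v$, we have $\langle w^\flat,v\rangle_N=\langle w,\mathsf A(\Gamma_N^{-1}v(z))\rangle_{L^2(Q)}$. Lemma 2.3 and Condition 1.6 therefore give, for fixed $v$,
$$\big|\langle w,v\rangle_N-\langle w,\Lambda v\rangle_{L^2(Q)}\big|\le CE(w)\|v\|_\infty+o(1)\|w\|_{L^2(Q)}. \tag{2.13}$$
In particular $\langle\mathbb Ih,\mathbb Ih'\rangle_N\to\langle h,\mathcal Ih'\rangle$ for $h,h'\in H^s$. This limiting form is symmetric and bounded on $H^{-1}$, and it is coercive by (2.3). Hence $\mathcal I:H^{-1}\to H^1$ is an isomorphism, and $\langle\psi,\mathcal I^{-1}\psi\rangle\asymp\|\psi\|_{H^1}^2$. The variable $Z$ exists in $H^{-\kappa}$ because $\sum_k\lambda_k^{2-2\kappa}<\infty$.

Fix $\psi\in H^1$. By (2.10), $[\psi_N]_\alpha=O(1)$. Thus $\psi_N$ is bounded in $H^{-1}$, $\delta^2\|\psi_N\|_{H^\alpha}\to0$, and $E(\mathbb I\psi_N)\to0$ by (2.5). For fixed $h\in H^\alpha$, (2.13) gives
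$$\langle\psi,h\rangle=\langle\mathbb I\psi_N,\mathbb Ih\rangle_N+o(1)=\langle\psi_N,\mathcal Ih\rangle+o(1). \tag{2.14}$$
Since $\mathcal IH^\alpha$ is dense in $H^1$, we get $\psi_N\rightharpoonup\mathcal I^{-1}\psi$ in $H^{-1}$. Consequently
$$\mathcal Q(\psi_N,\psi_N)=\langle\psi,\psi_N\rangle\to\langle\psi,\mathcal I^{-1}\psi\rangle.$$

Next, $\|\mathbb I\psi_N\|_N^2\le\mathcal Q(\psi_N,\psi_N)$. In the other direction, (2.14) gives
$$\|\mathbb I\psi_N\|_N^2\ge2\langle\mathbb I\psi_N,\mathbb Ih\rangle_N-\|\mathbb Ih\|_N^2\to2\langle\psi,h\rangle-\langle h,\mathcal Ih\rangle.$$
The supremum of the right side over $h\in H^\alpha$ is $\langle\psi,\mathcal I^{-1}\psi\rangle$. So $\|\mathbb I\psi_N\|_N^2$ converges to this value as well.

Now consider the centred Gaussian vectors $\sqrt N(\theta-\tilde\theta_N)$ under $\tilde\mu$ and $\sqrt N(\tilde\theta_N-\theta_0-b_N)$ under $\mathbb P^N_{\theta_0}$. By (2.11), their pairings with each $\psi\in H^1$ converge in law to $N(0,\langle\psi,\mathcal I^{-1}\psi\rangle)$. By (2.10), their second moments are bounded in $H^{-\kappa'}$ for $1+d/2<\kappa'<\kappa$. They are therefore tight in $H^{-\kappa}$ and converge to $Z$.

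The bias is negligible by (2.12). Theorem 1.5(a) replaces $\tilde\mu$ by $\mu$. Finally (2.9), applied to $\|\cdot\|_{H^{-\kappa}}$ and to $|\langle\psi,\cdot\rangle|$, replaces $\tilde\theta_N$ by $\bar\theta_N$. This proves (a) and (b).

For (c), suppose $[\vartheta-\vartheta_0]_s\le C\delta$. This holds on $\mathcal A_N$, and for $\bar\vartheta_N$ with probability tending to one. By (1.4),
$$\|D-D_0-e^{\vartheta_0}(\vartheta-\vartheta_0)\|_{H^{-1}}\le C\|\vartheta-\vartheta_0\|_{H^{-1}}\|\vartheta-\vartheta_0\|_{H^s}\le C\delta J^{s-\alpha}=o(N^{-1/2}).$$
Multiplication by $e^{\vartheta_0}$ is bounded on $H^{-\kappa}$ and on $H^1$, so (c) follows from (a) and (b). ∎

**Remark 2.7.** For $h\in H^s$, (2.4) and (2.13) give
$$\ell_N(h/\sqrt N)=W(\mathbb Ih)-\tfrac12\langle h,\mathcal Ih\rangle+o_{\mathbb P}(1).$$
The model is thus locally asymptotically normal with information operator $\mathcal I$, and $Z$ is the optimal limit in the convolution theorem [VW, §3.11]. Since $\langle h,\mathcal Ih\rangle\asymp\|h\|_{H^{-1}}^2$, the efficient variance of $\langle\psi,\theta\rangle$ is infinite for $\psi\notin H^1$, and $Z\notin H^{-1-d/2}$ almost surely.

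## 3. Applications to PDEs

### 3.1 Forward regularity

The two results of this subsection are proved in Appendix C.

**Lemma 3.1.** *Let $D\ge D_{\min}$ and $\|D\|_{H^s}\le M$. Let $B(t)$ be a measurable family of operators with $\|B(t)\|_{H^r\to H^{r-1}}\le M$ for $r=0,\dots,s$. For each such $r$, each $g\in H^r$ and each $F\in L^2_tH_x^{r-1}$, the problem*
$$\partial_tv=L_Dv+Bv+F,\qquad v(0)=g,$$
*has a unique solution in $X^r$. It satisfies*
$$\|v\|_{X^r}\le C\big(\|g\|_{H^r}+\|F\|_{L^2_tH_x^{r-1}}\big), \tag{3.1}$$
*and (3.1) also holds with $r=-1$. For all $\Psi\in X^1$ with $\Psi(1)=0$,*
$$\Big|\langle g,\Psi(0)\rangle+\int_0^1\langle F,\Psi\rangle\,dt\Big|\le C\|v\|_{L^2(Q)}\|\Psi\|_{X^1}. \tag{3.2}$$
*The estimate (3.1) holds on every subinterval of $[0,1]$ with the same constant.*

By (1.4), for $-1\le r\le s$,
$$\|L_hv\|_{H^{r-1}}\le C\min\big(\|h\|_{H^r}\|v\|_{H^{s+1}},\ \|h\|_{H^s}\|v\|_{H^{r+1}}\big). \tag{3.3}$$
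Likewise, for $u$ in a bounded subset of $H^s$,
$$\|\mathcal N'(u)v\|_{H^{r-1}}\le C\|v\|_{H^r},\qquad\|\mathcal N''(u)[v,v']\|_{H^{r-1}}\le C\|v\|_{H^r}\|v'\|_{H^s}. \tag{3.4}$$

**Proposition 3.2.** *For $\theta\in H^s$, equations (1.1) and (1.2) have a unique solution in $X^s$. The map $\mathcal G$ is bounded on bounded sets and satisfies Condition 2.1. For $h=(h^\vartheta,h^\varphi)$, the derivative $v=\mathcal G_\theta'h$ solves*
$$\partial_tv=L_Dv+\mathcal N'(u_\theta)v+L_{e^\vartheta h^\vartheta}u_\theta,\qquad v(0)=h^\varphi. \tag{3.5}$$

### 3.2 Stability for the transport operator

For $u\in X^s$ and scalar $h\in H^{-1}$ define
$$\mathcal T_u(h)=\sup\Big\{\Big|\int_0^1\langle L_hu,\Psi\rangle\,dt\Big|:\ \|\Psi\|_{X^1}\le1,\ \Psi(0)=\Psi(1)=0\Big\}.$$
This is a seminorm in each of $u$ and $h$. By (3.3),
$$\mathcal T_u(h)\le C\|h\|_{H^{-1}}\|u\|_{X^s}. \tag{3.6}$$

**Lemma 3.3.** *If $\theta$ is non-degenerate and $u=u_\theta$, then $\|h\|_{H^{-1}}\le C\,\mathcal T_u(h)$ for all $h\in H^{-1}$. The constant is locally uniform in $\theta\in H^s$.*

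*Proof.* Local uniformity follows from (3.6) and the continuity of $\mathcal G$, so fix $\theta$.

The function $\mathsf ju$ is continuous on $Q$. Choose $a\in C_c^\infty((0,1)\times\Omega,\mathbb R^p)$ with $\sup_x\|a(\cdot,x)-\mathsf ju(\cdot,x)\|_{L^2(0,1)}$ small. Then
$$\mathsf M(x)=\int_0^1a(t,x)\,\mathsf ju(t,x)^T\,dt$$
is uniformly close to $G(x)$, and hence invertible for all $x$. The identities below are computed for smooth $h$ and extend to $H^{-1}$ by continuity.

*The reaction–diffusion equation.* Here $L_hu=\nabla u\cdot\nabla h+h\Delta u$, and $\mathsf M,\mathsf M^{-1}\in H^s$. For $\phi\in H^2(\Omega,\mathbb R^d)$ take $\Psi=a\cdot\phi$, so that $\|\Psi\|_{X^1}\le C\|\phi\|_{H^2}$. Then
$$\int_0^1\langle L_hu,\Psi\rangle\,dt=\langle\mathsf M(\nabla h+bh),\phi\rangle,\qquad b=\mathsf M^{-1}\int_0^1a\,\Delta u\,dt\in H^{s-1}.$$
By (1.4), $\|\nabla h+bh\|_{H^{-2}}\le C\,\mathcal T_u(h)$. Since $s-1\ge2$ and $s-1>d/2$, multiplication by $b$ is bounded on $H^{-2}$. Therefore
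$$\|h\|_{H^{-1}}\le C\big(\mathcal T_u(h)+\|h\|_{H^{-2}}\big). \tag{3.7}$$

Suppose the lemma fails. Then there are $h_j$ with $\|h_j\|_{H^{-1}}=1$ and $\mathcal T_u(h_j)\to0$. A subsequence converges in $H^{-2}$, and by (3.7) also in $H^{-1}$. Its limit $h\ne0$ satisfies $\mathcal T_u(h)=0$, so $\nabla h=-bh$.

By (1.4), this equation raises the regularity of $h$ one order at a time, up to $H^s\subset C^1$. Along each line segment it is a linear ODE for $h$. Hence $h$ never vanishes and has constant sign. But the test function $\Psi=t(1-t)u$ gives
$$\int_\Omega h(x)\int_0^1t(1-t)|\nabla u(t,x)|^2\,dt\,dx=0.$$
The inner integral is positive, so this is a contradiction.

*The Navier–Stokes equations.* Let $\nabla^\perp=(-\partial_2,\partial_1)$ and $\operatorname{curl}v=\partial_1v_2-\partial_2v_1$. The matrix $\mathsf Su$ is symmetric and trace-free, so
$$\operatorname{curl}\nabla\cdot(h\,\mathsf Su)=(\partial_1^2-\partial_2^2)\big(h(\partial_1u_2+\partial_2u_1)\big)-4\partial_1\partial_2(h\,\partial_1u_1).$$
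Expanding and using $\nabla\cdot u=0$, this equals $\mathsf ju\cdot\mathsf kh$, where
$$\mathsf kh=\big((\partial_1^2-\partial_2^2)h,\ \partial_1\partial_2h,\ \partial_1h,\ \partial_2h,\ h\big).$$

For $\phi\in H^3(\Omega,\mathbb R^5)$ take $\Psi=\nabla^\perp(a\cdot\phi)$. This field is divergence-free with mean zero, and $\|\Psi\|_{X^1}\le C\|\phi\|_{H^3}$. We obtain
$$\int_0^1\langle L_hu,\Psi\rangle\,dt=-\langle\mathsf M\,\mathsf kh,\phi\rangle.$$
Since $u\in L^2_tH^6_x$, we have $\mathsf M,\mathsf M^{-1}\in H^3$. Hence $\|\mathsf kh\|_{H^{-3}}\le C\,\mathcal T_u(h)$. Finally, the identity $(k_1^2-k_2^2)^2+4k_1^2k_2^2=|k|^4$ gives $\|h\|_{H^{-1}}\le C\|\mathsf kh\|_{H^{-3}}$. ∎

### 3.3 Proof of Theorem 1.2

Part (a) is proved in Appendix A.

*Part (b).* The upper bound is Condition 2.1 with $r=-1$. For the lower bound, put $w=u_\theta-u_0$, $h=D-D_0$ and $g=\varphi-\varphi_0$. Then
$$\partial_tw=L_Dw+Bw+L_hu_0,\qquad w(0)=g,\qquad B=\int_0^1\mathcal N'(u_0+\tau w)\,d\tau.$$
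Lemma 3.1 applies, by Proposition 3.2 and (3.4). Test functions with $\Psi(0)=0$ in (3.2) give $\mathcal T_{u_0}(h)\le C\|w\|_{L^2(Q)}$. By Lemma 3.3,
$$\|h\|_{H^{-1}}\le C\|w\|_{L^2(Q)}.$$

Next take $\Psi(t)=(1-t)e^{t\Delta}\phi$ with $\phi\in H^1$, so that $\|\Psi\|_{X^1}\le C\|\phi\|_{H^1}$. From (3.2) and (3.3),
$$\|g\|_{H^{-1}}\le C\big(\|w\|_{L^2(Q)}+\|h\|_{H^{-1}}\big).$$
Now use (1.5). Uniformity on compact sets follows from the local uniformity in Lemma 3.3.

*Part (c).* By (b), (i) implies (ii). Differentiating (ii) gives
$$\|h\|_{H^{-1}}\le C\|\mathbb I(h,0)\|_{L^2(Q)},\qquad h\in H^s, \tag{3.8}$$
which implies (iii). Conversely, (iii) implies (3.8) by the uniform boundedness principle. It remains to deduce (i) from (3.8).

Combine (3.8) with (3.5), with (3.1) for $r=-1$, and with (1.4). This gives
$$\|h\|_{H^{-1}}\le C\|\nabla\cdot(h\nabla u_0)\|_{L^2_tH_x^{-2}} \tag{3.9}$$
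for real $h\in H^s$, and hence for complex $h$.

Take $h=\chi e^{2\pi ik\cdot x}$, with $\chi$ real and smooth, and let $|k|\to\infty$ in $\mathbb Z^d$ with $k/|k|\to\zeta$. For $F\in H^m$, Peetre's inequality and dominated convergence show that $(2\pi|k|)^m\|Fe^{2\pi ik\cdot x}\|_{H^{-m}}$ is bounded by $C\|F\|_{H^m}$ and tends to $\|F\|_{L^2}$. We have
$$\nabla\cdot(h\nabla u_0)=e^{2\pi ik\cdot x}\big(2\pi i\,\chi\,k\cdot\nabla u_0+\nabla\cdot(\chi\nabla u_0)\big),$$
and both terms in the bracket lie in $L^2_tH^2_x$. Multiply (3.9) by $2\pi|k|$ and pass to the limit:
$$\int_\Omega\chi^2\le C^2\int_\Omega\chi^2\,\zeta^TG\zeta.$$
This holds for all $\chi$ and all unit vectors $\zeta$. As $G$ is continuous, $G(x)\ge C^{-2}$ for every $x$. ∎

Proposition 3.2 and Theorem 1.2(b) verify Conditions 2.1 and 2.2. With Appendices A–C, this completes the proofs of Theorems 1.4, 1.5 and 1.7.

## Appendix A. Verifying Condition 1.1

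### A.1 Generic initial conditions

Fix $\vartheta\in H^s$, an integer $m>4(d+p-1)$, and times $0<t_1<\dots<t_m\le1$. Let $\Xi=\Omega\times S^{p-1}$. For $\omega=(x,\zeta)\in\Xi$ and a state $v\in H^s$, put $l_\omega(v)=\zeta\cdot\mathsf jv(x)$. By Sobolev embedding, $\omega\mapsto l_\omega\in(H^s)^*$ is Hölder continuous of order $1/4$. Define
$$\Phi(\varphi,\omega)=\big(l_\omega(u_{(\vartheta,\varphi)}(t_i))\big)_{i\le m}\in\mathbb R^m.$$
If $(\vartheta,\varphi)$ is degenerate, then $\Phi(\varphi,\omega)=0$ for some $\omega$.

We use the following backward uniqueness theorem [BT, Gh]. Let $A\ge1$ be self-adjoint on a Hilbert space $H$, and let $y\in L^2(0,\tau;\operatorname{dom}A)\cap H^1(0,\tau;H)$. If $\|y'+Ay\|\le C\|A^{1/2}y\|$ almost everywhere and $y(\tau)=0$, then $y\equiv0$.

**Lemma A.1.** *The derivative $\partial_\varphi\Phi(\varphi,\omega):H^s\to\mathbb R^m$ is surjective at every $(\varphi,\omega)$.*

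*Proof.* Let $\mathsf U(t,\tau)$ be the solution operator of $\partial_tv=L_Dv+Bv$ from time $\tau$ to time $t$, where $B=\mathcal N'(u_{(\vartheta,\varphi)})$. By (3.5),
$$\partial_\varphi\Phi\,[g]=\big(l_\omega(\mathsf U(t_i,0)g)\big)_{i\le m}.$$

*Step 1: $\mathsf U(t,\tau):L^2\to H^s$ is bounded for $t>\tau$.* A solution with data in $H^r$, $r<s$, lies in $L^2_tH_x^{r+1}$ by (3.1). Restarting at intermediate times and averaging over them gives $\|\mathsf U(t,\tau)\|_{H^r\to H^{r+1}}\le C(t-\tau)^{-1/2}$. Iterate this $s$ times.

*Step 2: $\mathsf U(\tau,0)H^s$ is dense in $L^2$.* Let $y\in L^2$ be orthogonal to this space. Solve the adjoint equation $-\partial_t\Psi=L_D\Psi+B^*\Psi$ with $\Psi(\tau)=y$, as in Appendix C. Then $\Psi(0)=0$.

On each $[0,\tau']$ with $\tau'<\tau$, the function $\Psi$ has $X^1$ regularity, and $\|B^*\Psi\|_{L^2}\le C\|\Psi\|_{H^1}$. Backward uniqueness, with $A=1-L_D$ and time reversed, gives $\Psi=0$ there. By continuity in $L^2$, $y=0$.

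*Step 3: $\mathsf U(t,0)H^s$ is dense in $H^s$.* By Steps 1 and 2, its closure contains $\mathsf U(t,\tau)v$ for all $v\in H^s$ and $0<\tau<t$. By (3.1), $\mathsf U(t,\tau)v$ is bounded in $H^s$, and $\|\mathsf U(t,\tau)v-v\|_{H^{s-1}}\le C(t-\tau)^{1/2}$. So it converges weakly to $v$ as $\tau\uparrow t$. Closed subspaces are weakly closed, which proves the claim.

*Step 4: $l_\omega$ is unbounded for the $L^2$ norm.* For (1.1), we have $|l_\omega(e^{2\pi ik\cdot x})|=2\pi|\zeta\cdot k|$. For (1.2), take $v=\nabla^\perp e^{2\pi ik\cdot x}/(2\pi|k|)$. The components of $\mathsf jv$ are $e^{2\pi ik\cdot x}/|k|$ times fixed non-zero multiples of
$$k_1^2-k_2^2,\quad k_1k_2,\quad k_1|k|^2,\quad k_2|k|^2,\quad|k|^4.$$
These are linearly independent homogeneous polynomials of degree at least two. So $l_\omega(v)$ is unbounded in $k$.

*Step 5.* Suppose that $\sum_ic_il_\omega(\mathsf U(t_i,0)g)=0$ for all $g\in H^s$, with $c\ne0$. Let $j$ be the first index with $c_j\ne0$. By Step 3,
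$$c_jl_\omega(v)=-\sum_{i>j}c_il_\omega(\mathsf U(t_i,t_j)v)\qquad\text{for all }v\in H^s.$$
The right side is bounded for the $L^2$ norm by Step 1. This contradicts Step 4. ∎

*Proof of Theorem 1.2(a).* Let $\nu$ be a Gaussian measure with full support in $H^s$, and fix $(\varphi_*,\omega_*)$. The Cameron–Martin space of $\nu$ is dense. By Lemma A.1, it contains an $m$-dimensional subspace $\mathcal V$ on which $\partial_\varphi\Phi(\varphi_*,\omega_*)$ is invertible.

The derivative $\partial_\varphi\Phi$ is jointly continuous. So there are a closed ball $\mathcal U$ around $\varphi_*$ and a compact neighbourhood $\Xi_0$ of $\omega_*$ such that
$$|\Phi(\varphi,\omega)-\Phi(\varphi',\omega)|\ge c\|\varphi-\varphi'\|_{H^s}\qquad\text{for }\varphi,\varphi'\in\mathcal U,\ \varphi-\varphi'\in\mathcal V,\ \omega\in\Xi_0.$$
If such $\varphi,\varphi'$ satisfy $\Phi(\varphi,\omega)=\Phi(\varphi',\omega')=0$ with $\omega,\omega'\in\Xi_0$, it follows that $\|\varphi-\varphi'\|_{H^s}\le C|\omega-\omega'|^{1/4}$.

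Consider the closed set
$$\mathcal Z=\{\varphi\in\mathcal U:\Phi(\varphi,\omega)=0\text{ for some }\omega\in\Xi_0\}.$$
It meets each translate of $\mathcal V$ in a $\frac14$-Hölder image of a subset of $\Xi_0$. This image has Hausdorff dimension at most $4(d+p-1)<m$, so it is Lebesgue-null in that translate.

A sample from $\nu$ is the sum of a non-degenerate Gaussian vector in $\mathcal V$ and an independent remainder. Hence $\nu(\mathcal Z)=0$. Countably many of the sets $\mathcal U\times\Xi_0$ cover $H^s\times\Xi$, so the degenerate $\varphi$ form a $\nu$-null set. This set is closed, and it has empty interior because $\nu$ has full support. ∎

### A.2 An explicit initial condition

The following profile adapts the two-mode construction in [J]. We give each coordinate its own decay rates. Let
$$\phi(y)=\sum_{j=1}^d\big(\cos(2\pi3^jy_j)+\sin(4\pi3^jy_j)\big),\qquad\varphi_m(x)=m^{-1}\phi(mx),\quad m\in\mathbb N.$$

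**Proposition A.2.** *Consider (1.1). For every $M$ there is $m_0$ such that $(\vartheta,\varphi_m)$ is non-degenerate for all $m\ge m_0$ and all $\vartheta\in H^s$ with $\|D\|_{C^1}\le M$.*

*Proof.* Suppose not. Then, along a sequence $m\to\infty$, there are coefficients $D_m$, points $x_m$ and unit vectors $\zeta_m$ such that the solutions satisfy $\zeta_m\cdot\nabla u_m(t,x_m)=0$ for all $t$. The functions $v_m(\tau,y)=m\,u_m(\tau/m^2,x_m+y/m)$ solve
$$\partial_\tau v_m=\nabla\cdot\big(D_m(x_m+y/m)\nabla v_m\big)+m^{-1}f(v_m/m),\qquad v_m(0,y)=\phi(mx_m+y).$$

By the maximum principle, they are uniformly bounded on $[0,1]\times\mathbb R^d$. The coefficients are uniformly elliptic and uniformly Lipschitz. So the local $W^{2,1}_p$ estimates [LSU, Chapter IV] give a subsequence along which $v_m$ and $\nabla v_m$ converge locally uniformly. We may also assume that $D_m(x_m)\to c>0$, that $\zeta_m\to\zeta$, and that $mx_m\to y^0$ modulo $\mathbb Z^d$.

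The limit $v$ is the bounded solution of $\partial_\tau v=c\Delta v$ with $v(0)=\phi(y^0+\cdot)$. With $a_j=2\pi3^jy^0_j$, we get for $0\le\tau\le1$
$$0=\zeta\cdot\nabla v(\tau,0)=2\pi\sum_j3^j\zeta_j\Big(-e^{-4\pi^2c9^j\tau}\sin a_j+2e^{-16\pi^2c9^j\tau}\cos2a_j\Big).$$
The $2d$ decay rates are distinct, and $\sin a_j$ and $\cos2a_j$ never vanish together. Hence $\zeta=0$, a contradiction. ∎

## Appendix B. Proofs for the Design

### B.1 Proof of Lemma 2.3

Since $s-1>d/2$, the space $H^1_tH^{s-1}_x$ on the unit cube of $\mathbb R^{1+d}$ embeds into the continuous functions. Combine this embedding with Poincaré's inequality and rescale to a cell $K$:
$$|K|\sup_K|v-v^\flat|^2\le C\sum_{j=1}^{s-1}q^{-2j}\|\nabla^jv\|_{L^2(K)}^2+C\sum_{j=0}^{s-1}q^{-2j-4}\|\nabla^j\partial_tv\|_{L^2(K)}^2.$$
We have $\|\nabla^jv\|_{L^2(Q)}\le C\|v\|_{X^{j-1}}$ and $\|\nabla^j\partial_tv\|_{L^2(Q)}\le C\|v\|_{X^{j+1}}$. So the sum over all cells is at most $CE(v)^2$.

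By Condition 1.3(a), $\|w\|_N^2\asymp N^{-1}\sum_\ell|w(z_\ell)|^2$ for every $w$. Both claims now follow from Condition 1.3(b). ∎

### B.2 Proof of Proposition 1.8

Choose $q$ with $q/J\to\infty$ so slowly that $T/q^2\to\infty$ and $N/(q^{d+2}\log N)\to\infty$. In case (b), require also $n/(q^d\log N)\to\infty$. By Chernoff's inequality and a union bound,
$$\max_K\Big|\frac{\#\{\ell:z_\ell\in K\}}{N|K|}-1\Big|\to0\quad\text{in probability}.$$
This gives Condition 1.3(b). It also gives $\mathsf A(w(z))\to w$ uniformly for continuous $w$, and, by Cauchy–Schwarz,
$$\|\mathsf Ay\|_{L^2(Q)}^2\le CN^{-1}|y|^2. \tag{B.1}$$

Let $\mathsf T(b)$ be the $T\times T$ Toeplitz matrix with symbol $b$. The matrix $\Gamma_N$ is block diagonal with blocks $\mathsf T(\sigma)$, whose eigenvalues lie between $\min\sigma$ and $\max\sigma$. This gives Condition 1.3(a).

Let $b$ be an even trigonometric polynomial of degree $m$, with Fourier coefficients $b_k$. Then
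$$\mathsf T(\sigma)^{-1}-\mathsf T(b)=\mathsf T(\sigma)^{-1}\big(\mathsf T(1-\sigma b)+\mathsf E\big),\qquad\mathsf E=\mathsf T(\sigma b)-\mathsf T(\sigma)\mathsf T(b).$$
The matrix $\mathsf E$ has norm bounded in $T$ and at most $2m$ non-zero columns. By (B.1), replacing the blocks of $\Gamma_N^{-1}$ by $\mathsf T(b)$ changes $\mathsf A(\Gamma_N^{-1}v(z))$ by at most $(C\|1-\sigma b\|_\infty+o(1))\|v\|_\infty$ in $L^2(Q)$.

It therefore suffices to find the limit of $\mathsf Ay$ for $y_{ij}=\sum_{|k|\le m}b_kv(z_{i-k,j})$, and then to let $b\to1/\sigma$ uniformly. By (B.1), the indices $i$ within $m$ of either end are negligible.

In case (b), uniform continuity gives $y_{ij}=b(0)v(z_{ij})+o(1)$. So $\mathsf Ay\to b(0)v$.

In case (a), we have
$$y_{ij}=\big(b_0(v-\bar v)+b(0)\bar v\big)(z_{ij})+\xi_{ij}+o(1),\qquad\xi_{ij}=\sum_{k\ne0}b_k(v-\bar v)(z_{i-k,j}).$$
The variables $\xi_{ij}\mathbf 1\{z_{ij}\in K\}$ are centred. Two of them are independent unless they have the same $j$ and $|i-i'|\le2m$. Their variances sum to $O(N|K|)$. Hence $\mathbb E\|\mathsf A\xi\|_{L^2(Q)}^2=O(q^{d+2}/N)\to0$, and $\mathsf Ay\to b_0(v-\bar v)+b(0)\bar v$ in probability.

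This proves the formulas for $\Lambda$. By (B.1) and the separability of $C(Q,V)$, every subsequence has a further subsequence along which Conditions 1.3 and 1.6 hold almost surely. Apply the theorems conditionally on the design along such subsequences, and use dominated convergence. ∎

## Appendix C. PDE Regularity

### C.1 Proof of Lemma 3.1

In both models $L_D$ is symmetric and $-\langle L_Dv,v\rangle\ge D_{\min}\|\nabla v\|_{L^2}^2$. For (1.2) this uses the identity $\|\mathsf Sv\|_{L^2}^2=2\|\nabla v\|_{L^2}^2$ for divergence-free $v$.

For a multi-index $\gamma$ with $|\gamma|\le r\le s$,
$$\|[\partial^\gamma,D]\,\mathsf Sv\|_{L^2}\le C\|D\|_{H^s}\|v\|_{H^r}.$$
Indeed, each term in the Leibniz expansion is the product of an $H^a$ function and an $H^b$ function, with $a,b\ge0$ and $a+b\ge s-1>d/2$.

Differentiate the equation and test against $\partial^\gamma v$. With the equivalent norm $\sum_{|\gamma|\le r}\|\partial^\gamma v\|_{L^2}^2$ on $H^r$, we obtain
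$$\frac d{dt}\|v\|_{H^r}^2+c\|v\|_{H^{r+1}}^2\le C\|v\|_{H^r}^2+C\|\partial_tv-L_Dv\|_{H^{r-1}}^2. \tag{C.1}$$
This inequality also holds for Fourier–Galerkin approximations. Grönwall's inequality then gives existence, uniqueness and (3.1) for $0\le r\le s$. The bound on $\partial_tv$ is read off from the equation.

At level $r$ this argument uses only the bound on $B:H^r\to H^{r-1}$. Since $B^*$ is bounded $L^2\to H^{-1}$ and $H^1\to L^2$, the adjoint equation is solvable backwards in time at levels $r=0,1$.

For $\Psi\in X^1$ with $\Psi(1)=0$, integration by parts gives
$$\langle g,\Psi(0)\rangle+\int_0^1\langle F,\Psi\rangle\,dt=-\int_0^1\langle v,\partial_t\Psi+L_D\Psi+B^*\Psi\rangle\,dt.$$
This proves (3.2). Finally, choose $\Psi$ with $-\partial_t\Psi-L_D\Psi-B^*\Psi=v$, so that $\|\Psi\|_{X^1}\le C\|v\|_{L^2(Q)}$. The identity then yields (3.1) for $r=-1$. ∎

### C.2 Proof of Proposition 3.2

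By (3.4), $\mathcal N:H^s\to H^{s-1}$ is Lipschitz on bounded sets. Lemma 3.1 and the contraction principle give a unique local solution. It continues as long as its $H^s$ norm stays bounded, so it suffices to prove an a priori bound.

For (1.1), the maximum principle gives $\|u\|_\infty\le\|\varphi\|_\infty+\|f\|_\infty$. Moser's inequality then gives $\|f(u)\|_{H^{s-1}}\le C(1+\|u\|_{H^s})$. Apply (C.1) with $r=s$.

For (1.2), the energy identity bounds $u$ in $L^\infty_tL^2_x\cap L^2_tH^1_x$. Ladyzhenskaya's inequality gives, for any $\eta>0$,
$$\|(u\cdot\nabla)u\|_{L^2}^2\le C\|u\|_{L^2}\|u\|_{H^1}^2\|u\|_{H^2}\le\eta\|u\|_{H^2}^2+C_\eta\|u\|_{L^2}^2\|u\|_{H^1}^4.$$
So (C.1) with $r=1$ bounds $u$ in $L^2_tH^2_x\subset L^2_tL^\infty_x$. Since $\|u\otimes u\|_{H^s}\le C\|u\|_\infty\|u\|_{H^s}$, inequality (C.1) with $r=s$ then bounds $u$ in $X^s$. In both models the bounds are uniform for $\theta$ in a bounded set.

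As in [CN, J], we differentiate using the implicit function theorem. The map
$$(\theta,u)\mapsto\big(\partial_tu-L_Du-\mathcal N(u),\ u(0)-\varphi\big)$$
is smooth from $H^s\times X^s$ to $L^2_tH^{s-1}_x\times H^s$. Its derivative in $u$ is an isomorphism by Lemma 3.1. Hence $\mathcal G$ is smooth and (3.5) holds. The first bound in Condition 2.1 follows from (3.1), (3.3) and (1.4).

Let $v_i=\mathcal G_\theta'h_i$ for $i=1,2$. The second derivative $\mathcal G''_\theta[h_1,h_2]$ solves the same linear equation, with zero initial value and source
$$L_{e^\vartheta h_1^\vartheta}v_2+L_{e^\vartheta h_2^\vartheta}v_1+L_{e^\vartheta h_1^\vartheta h_2^\vartheta}u_\theta+\mathcal N''(u_\theta)[v_1,v_2].$$
We know that $\|v_1\|_{X^r}\le C\|h_1\|_{H^r}$ and $\|v_2\|_{X^s}\le C\|h_2\|_{H^s}$. By (3.3) and (3.4), each term of the source has $L^2_tH^{r-1}_x$ norm at most $C\|h_1\|_{H^r}\|h_2\|_{H^s}$. Now (3.1) gives the second bound in Condition 2.1. ∎
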